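\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mbox{\textsc{opt}}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Head}{\mbox{\textsc{Headroom}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{property}{Property}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Matching the lower bound for bin packing with two batches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In bin packing with two batches, a first set of items has to be packed irrevocably
before a second set is revealed. In 2005, Gutin, Jensen and Yeo showed that no
algorithm for this problem has an asymptotic competitive ratio below
$\alpha\approx1.3871$, and conjectured that this bound is optimal. We prove their
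conjecture. The best earlier upper bound known to us is $3/2$. For every $\eps>0$,
our algorithm achieves the ratio $\alpha+\eps$ in polynomial time.

The algorithm lets a linear program decide how much room to leave in each bin.
Heydrich and van Stee used duality to merge several weighting functions for online bin
packing into a single average. Similarly, we merge the weighting functions of all
possible second batches at once. Measured on the scale that their average defines, no
first batch is harder than one consisting of tiny items. The proof needs no computer
assistance.
\end{abstract}

\section{Introduction}

In bin packing with two batches, the input is a pair $(I,J)$ of finite multisets of
\emph{items} with sizes in $(0,1]$. An algorithm first sees all of $I$ and packs it into
\emph{bins} of capacity 1. Then it sees $J$, which may be empty. It may put the items of
$J$ into the existing bins or into new ones, but it may not move any item of $I$. Its
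cost $\A(I,J)$ is the number of nonempty bins at the end.

The problem was introduced by Gutin, Jensen and Yeo~\cite{GJY05}. It is the first step
from offline packing, where there is one batch, towards online packing, where every item
is a batch of its own. Let $\opt(B)$ be the least number of bins that can hold a
multiset $B$, and let $s(B)$ be the total size of $B$. The \emph{asymptotic competitive
ratio} of an algorithm $\A$ is
\[
R^\infty_\A=\limsup_{N\to\infty}\ \sup\left\{\frac{\A(I,J)}{N}\ :\ \opt(I\cup J)=N\right\}.
\]
This is the only ratio that we consider.

For $\rho\in(1,2)$, define
\begin{equation}\label{eq:H}
H(\rho)=\int_0^1\min\left\{\rho,\ \frac{\rho-1}{\min\{t,1/2\}}\right\}dt
=(\rho-1)\left(2+\ln\frac{\rho}{2\rho-2}\right).
\end{equation}
The function $H$ is continuous and strictly increasing. We have $H(11/8)<1$ because
$\ln(11/6)<2/3$, and $H(7/5)>1$ because $\ln(7/4)>1/2$. Let $\alpha\approx1.3871$ be the
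solution of $H(\alpha)=1$. Throughout the paper we write $a=\alpha-1$, so that
\begin{equation}\label{eq:a}
3/8<a<2/5.
\end{equation}

Gutin et al.~\cite{GJY05} proved that no algorithm has a ratio below $\alpha$, and
conjectured that $\alpha$ is the right answer. D\'osa~\cite{Dosa17} gave an algorithm with
ratio $19/12$. Epstein~\cite{Epstein16} analyzed the algorithms that keep the batches in
separate bins, and showed that their best ratio for two batches is $3/2$. To our
knowledge, no smaller upper bound was known.

In the lower bound construction, the first batch consists of tiny items. Such items can
fill a bin to any level we like, and the best response is a certain mix of full bins and
bins that are at most half full. A general first batch offers no such freedom. The levels
that can be reached depend on the exact sizes of its items, and different second batches
may call for very different groupings of them. The conjecture says that none of this
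makes the problem harder.

\paragraph{Averaging weighting functions}
A related technique appears in the work of Heydrich and van Stee~\cite{HvS} on online bin packing.
Their algorithm leaves room for future large items in some of its bins, and uses exact
sizes to decide what fits into this room. As in Seiden's analysis~\cite{Seiden02}, its
cost is bounded by the smaller of two total weights. They pass to the dual of a linear
program over patterns, and find that the two weighting functions can be replaced by one
weighted average that depends on the input. What remains to be checked is an inequality
for each single bin.

\paragraph{Our contribution}
We prove the conjecture of Gutin, Jensen and Yeo.

\begin{theorem}\label{thm:main}
For every $\eps>0$, there is a deterministic polynomial time algorithm for bin packing with
two batches whose asymptotic competitive ratio is at most $\alpha+\eps$. Without a bound
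on the running time, there is a deterministic algorithm whose ratio is $\alpha$.
\end{theorem}

We do not prescribe which levels the bins of the first batch should have. A linear program
chooses them among the exact levels that the batch can produce. The work lies in showing
that this program always has value at most $\alpha$.

For this we use an averaging step similar to that of~\cite{HvS}. Each possible second batch
leads to a function that charges a bin of the first batch according to its level. By
duality, it suffices to consider one weighted average of all these functions, and this
average yields one weight per item. We then have to split this weight among the second
batches in such a way that no bin of an offline solution becomes too heavy. The main new
idea is to measure levels on the scale given by the average itself. On this scale, the
integrand of~(\ref{eq:H}) tells us how to split the weights, whatever the item sizes are.
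Only items of weight at least $5/8$ need a separate rule.

\paragraph{Related results}
The constant $\alpha$ also appears when items may be repacked. Balogh et al.~\cite{BBGR08}
proved that it is a lower bound for online algorithms that move a bounded number of items
per step. Feldkord et al.~\cite{FFG18} reached $\alpha+\eps$ for fully dynamic bin packing
with a bounded amortized number of moves. They keep the tiny items in bins with a suitable
profile of free space, and repack the other items. This is the closest algorithmic work to
ours, and it essentially covers the case in which the first batch has only tiny items. In
our problem, items of all sizes are fixed once they are packed.

For three batches, there is a lower bound of $1.51211$~\cite{BBDGT16}. For online bin
packing, the upper bound $1.5813$ of~\cite{HvS} was improved to $1.57829$ by Balogh et
al.~\cite{BBDEL18}, and slightly further by Martin~\cite{Martin26}. A lower bound of
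$1.54278$ is given in~\cite{BBDEL21}.

\section{The framework}\label{sec:framework}

In Sections~\ref{sec:framework} to~\ref{sec:weights} we fix a nonempty first batch $I$. It
has $n_i\ge1$ items of size $s_i$ for $i=1,\dots,d$, where the sizes $s_i$ are distinct.

\subsection{Patterns and lids}

A \emph{pattern} is a nonzero vector $q$ of $d$ nonnegative integers whose \emph{level}
$\ell(q)=\sum_iq_is_i$ is at most 1. We think of $q$ as a bin with $q_i$ items of size
$s_i$, and we allow $q_i>n_i$. The set of patterns is denoted by $\Q$. We write $0$ for an
empty bin and set $\ell(0)=0$. The \emph{fractional packings} of $I$ form the nonempty
polytope
\[
X=\Bigl\{x\in\mathbb R_{\ge0}^{\Q}\ :\ \sum_{q\in\Q}x_qq_i=n_i\ \text{ for }i=1,\dots,d\Bigr\}.
\]
The number of bins used by $x$ is $|x|=\sum_qx_q$.

Consider a bin of an offline solution in which the items of $I$ form the pattern $q$. The
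items of $J$ in this bin have total size at most $1-\ell(q)$. It is enough to find room for
them in one piece.

\begin{definition}
A \emph{lid} of type $q\in\Q$ is an item of size $1-\ell(q)$, which may be zero. A
\emph{filling} $p$ is a multiset of at most two lids. It has total size $s(p)$ and contains
$p_q$ lids of type $q$. It \emph{fits on} $q\in\Q\cup\{0\}$ if $\ell(q)+s(p)\le1$. The set
of all fillings, including the empty one, is denoted by $\F$.
\end{definition}

\subsection{Linear program}

Let $x,z\in X$. Here $x$ is our packing of $I$, and $z$ is the way in which the offline
solution packs $I$. We have to add $z_q$ lids of each type $q$ to $x$. There is a variable
$y_{q,p}\ge0$ for every $q\in\Q\cup\{0\}$ and every filling $p$ that fits on $q$. It counts
the bins that hold $q$ and $p$. Let $\cost(x,z)$ be the value of the following program.
\begin{align}
\min\quad & |x|+\sum_py_{0,p} \tag{$P_{x,z}$}\label{lp}\\
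\text{s.t.}\quad & \sum_py_{q,p}=x_q && \text{for all }q\in\Q,\notag\\
& \sum_{q,p}p_{q'}\,y_{q,p}\ge z_{q'} && \text{for all }q'\in\Q.\notag
\end{align}
The program is feasible, since every lid fits into an empty bin. For fixed $x$, its value
is a convex function of $z$. The following theorem is the core of the paper. We prove it in
Sections~\ref{sec:dual} and~\ref{sec:weights}.

\begin{theorem}\label{thm:frac}
There is an $x\in X$ such that $\cost(x,z)\le\alpha|z|$ for all $z\in X$.
\end{theorem}

Such an $x$ can be computed with a single linear program, which we call $P_I$. Its
variables are $x\in X$, a number $\rho$, and a feasible solution of~(\ref{lp}) for each
vertex $z$ of $X$. It requires the objective value of the solution for $z$ to be at most
$\rho|z|$, and it minimizes $\rho$. By Theorem~\ref{thm:frac}, the minimum is at most
$\alpha$. By convexity, an optimal $x$ then satisfies $\cost(x,z)\le\alpha|z|$ for all
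$z\in X$.

\begin{lemma}\label{lem:integral}
Let $x$ be as in Theorem~\ref{thm:frac}, and let $C=|\Q|+2(|\Q|+1)|\F|$. Open
$\lceil x_q\rceil$ bins for each pattern $q$, and reserve places for the items of $q$ in
each of them. These places can hold $I$. Moreover, every multiset $J$ can be added, without
using any reserved place, such that at most $\alpha\,\opt(I\cup J)+C$ bins are open in total.
\end{lemma}

\begin{proof}
The first claim holds because $x\in X$. Fix an optimal packing of $I\cup J$. Let $z_q$ be
the number of its bins in which the items of $I$ form the pattern $q$, and let $m$ be the
number of its bins without items of $I$. Then $z\in X$ and $|z|+m=\opt(I\cup J)$.

Let $y$ be an optimal solution of~(\ref{lp}). For all $q$ and $p$, we put the filling $p$ into
$\lfloor y_{q,p}\rfloor$ of the bins opened for $q$, using new bins if $q=0$. There are enough
bins, since $\sum_py_{q,p}=x_q$. Rounding down loses at most two lids per variable. We give
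each missing lid a new bin, which costs at most $2(|\Q|+1)|\F|$ bins.

Now there are at least $z_q$ lids of each type $q$. For every offline bin with pattern $q$,
we replace one of them by the items of $J$ in that bin. Finally, we copy the $m$ offline
bins that hold only items of $J$. The number of bins is at most
$\cost(x,z)+C+m\le\alpha(|z|+m)+C$.
\end{proof}

\section{Dual program}\label{sec:dual}

\begin{definition}
For $u\in\mathbb R^\Q_{\ge0}$ and a filling $p$, let $u(p)=\sum_qp_qu_q$. We call $u$ a
\emph{price vector} if $u(p)\le1$ for all fillings with $s(p)\le1$. For a price vector $u$
and $\ell\in[0,1]$, let
\[
g_u(\ell)=1-\max\{u(p)\ :\ p\in\F,\ s(p)\le1-\ell\}.
\]
\end{definition}

Thus $g_u(\ell)$ is the cost of a bin of level $\ell$, less the price of the lids that it
can still take. The function $g_u$ is nondecreasing and takes finitely many values, all in
$[0,1]$. Note also that $u_q\le1$ for all $q$.

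A \emph{weighting function} is a vector $w\in\mathbb R^d$. It gives the weight $w_i$ to each
item of size $s_i$, and the weight $w(q)=\sum_iq_iw_i$ to a pattern $q$. We will derive
Theorem~\ref{thm:frac} from the next lemma, which only speaks about single bins.

\begin{lemma}\label{lem:split}
Let $u$ be a random price vector with finite support, and let $\bar g=\E\,g_u$. Let $w\ge0$ be
a weighting function such that $w(q)\le\bar g(\ell(q))$ for all $q\in\Q$. Then there are
weighting functions $w^u$, one for each $u$ in the support, such that
\begin{enumerate}
\item[(a)] $\E\,w^u_i\ge w_i$ for $i=1,\dots,d$, and
\item[(b)] $w^u(q)\le\alpha-u_q$ for all $u$ in the support and all $q\in\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:frac}, assuming Lemma~\ref{lem:split}]
By linear programming duality, $\cost(x,z)$ is the maximum of
\[
\sum_qz_qu_q+\sum_qx_q(1-v_q)
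\]
over all price vectors $u$ and all $v\in\mathbb R^\Q$ such that $v_q\ge u(p)$ whenever $p$ fits
on $q$. These constraints say that $1-v_q\le g_u(\ell(q))$. Adding the constraints $v_q\le1$
does not change the maximum. The feasible pairs $(u,v)$ then form a polytope $Y$ that
depends on neither $x$ nor $z$.

Let $\Gamma$ be the finite set of all pairs $(z,u)$ such that $z$ is a vertex of $X$ and
$(u,v)$ is a vertex of $Y$ for some $v$. The convex function $\cost(x,z)-\alpha|z|$ of $z$
attains its maximum at a vertex of $X$. Hence it suffices to show that
\begin{equation}\label{eq:game}
\min_{x\in X}\ \max_{(z,u)\in\Gamma}\ \Bigl(\sum_qx_q\,g_u(\ell(q))-\sum_qz_q(\alpha-u_q)\Bigr)\le0 .
\end{equation}
The expression in parentheses is affine in $x$. By the minimax theorem, there is a
probability distribution on $\Gamma$ for which the left-hand side of~(\ref{eq:game}) equals
\begin{equation}\label{eq:avg}
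\min_{x\in X}\sum_qx_q\,\bar g(\ell(q))\ -\ \E\sum_qz_q(\alpha-u_q),
\qquad\text{where }\bar g=\E\,g_u .
\end{equation}
We have now replaced all functions $g_u$ by their weighted average $\bar g$.

By duality again, the minimum in~(\ref{eq:avg}) equals $\sum_in_iw_i$ for a weighting function
$w$ that satisfies $w(q)\le\bar g(\ell(q))$ for all $q\in\Q$. We may assume that $w\ge0$.
Indeed, if we raise all negative weights to zero, then the new weight of a pattern $q$ is the
old weight of a part of $q$. This is at most $\bar g(\ell(q))$, because $\bar g$ is nonnegative
and nondecreasing.

Let the functions $w^u$ be given by Lemma~\ref{lem:split}. Using (b), then $z\in X$, and
then (a), we find
\[
\E\sum_qz_q(\alpha-u_q)\ \ge\ \E\sum_qz_q\,w^u(q)\ =\ \E\sum_in_iw^u_i\ \ge\ \sum_in_iw_i .
\]
So~(\ref{eq:avg}) is at most zero.
\end{proof}

\section{Weights}\label{sec:weights}

In this section we prove Lemma~\ref{lem:split}. We fix the distribution of $u$ and the
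weighting function $w$. From now on, $u$ always belongs to the support.

\begin{property}\label{prop:w}
Let $q,q'\in\Q$. Then $w(q)\le1$. If $w(q')>1-w(q)$, then $\ell(q')>1-\ell(q)$. In
particular, $w(q)>1/2$ implies $\ell(q)>1/2$.
\end{property}

\begin{proof}
We have $w(q)\le\bar g(\ell(q))\le1$. If $\ell(q')\le1-\ell(q)$, then $q+q'$ is a pattern, so
its weight is at most 1. For the last claim, take $q'=q$.
\end{proof}

\subsection{A change of scale}

We express each $g_u$ as a function of $\bar g$.

\begin{lemma}\label{lem:G}
There are continuous, piecewise linear, nondecreasing functions $G_u:[0,1]\to[0,1]$ with
$G_u(0)=0$ and $G_u(1)=1$ such that
\[
G_u(\bar g(\ell))=g_u(\ell)\quad\text{for all }\ell\in[0,1],
\qquad
\E\,G_u(t)=t\quad\text{for all }t\in[0,1].
\]
\end{lemma}

\begin{proof}
Suppose that $\ell<\ell'$ and $\bar g(\ell)=\bar g(\ell')$. Then $g_u(\ell')-g_u(\ell)$ is
nonnegative and has mean zero, so it is zero for every $u$. Similarly, if
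$\bar g(\ell)\in\{0,1\}$, then $g_u(\ell)=\bar g(\ell)$ for every $u$. Therefore the conditions
$G_u(\bar g(\ell))=g_u(\ell)$, $G_u(0)=0$ and $G_u(1)=1$ consistently define $G_u$ on the
finite set $T=\bar g([0,1])\cup\{0,1\}$. On $T$, the function $G_u$ is nondecreasing and
$\E\,G_u(t)=t$. We interpolate linearly between consecutive points of $T$. This keeps both
properties, since $T$ does not depend on $u$.
\end{proof}

The next property is all that we need to know about lids.

\begin{property}\label{prop:lids}
Let $q,q'\in\Q$.
\begin{enumerate}
\item[(i)] We have $1-G_u(w(q))\ge u_q$.
\item[(ii)] If $\ell(q)\ge1/2$, then $u_q\le1/2$.
\item[(iii)] If $\ell(q')\le2\ell(q)-1$, then $1-G_u(w(q'))\ge2u_q$.
\end{enumerate}
\end{property}

\begin{proof}
For every pattern $q'$, we have $G_u(w(q'))\le G_u(\bar g(\ell(q')))=g_u(\ell(q'))$. Hence
$1-G_u(w(q'))\ge u(p)$ for every filling $p$ that fits on $q'$. One lid of type $q$ fits on
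$q$, which gives (i). Two lids of type $q$ have total size $2-2\ell(q)$. They fit into an
empty bin in case (ii), and on $q'$ in case (iii).
\end{proof}

Let $\psi$ be the integrand of~(\ref{eq:H}) for $\rho=\alpha$, that is,
\[
\psi(t)=\begin{cases}
\alpha & \text{if }0\le t\le a/\alpha,\\
a/t & \text{if }a/\alpha\le t\le1/2,\\
2a & \text{if }1/2\le t\le1.
\end{cases}
\]
This function is positive and nonincreasing. We define the factors
\[
\varphi_u=\int_0^1\psi(\theta)\,G_u'(\theta)\,d\theta\ \ge\ 0 .
\]
By Lemma~\ref{lem:G}, we have $\E\,G_u'(\theta)=1$ for all but finitely many $\theta$. Thus
\begin{equation}\label{eq:mean}
\E\,\varphi_u=\int_0^1\psi(\theta)\,d\theta=H(\alpha)=1 .
\end{equation}
Let $0\le t'\le t\le1$. Then $\psi$ is at most $\alpha$ on $[0,t']$, at most $\psi(t')$ on
$[t',t]$, and at most $\psi(t)$ on $[t,1]$. This gives
\begin{equation}\label{eq:two}
\varphi_u\le\alpha-\bigl(\alpha-\psi(t')\bigr)\bigl(1-G_u(t')\bigr)
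-\bigl(\psi(t')-\psi(t)\bigr)\bigl(1-G_u(t)\bigr).
\end{equation}
Taking $t'=t=w(q)$ and applying Property~\ref{prop:lids}(i), we get for every pattern $q$ that
\begin{equation}\label{eq:one}
\varphi_u\le\alpha-\bigl(\alpha-\psi(w(q))\bigr)u_q .
\end{equation}

\subsection{The weighting functions}

Call an item of size $s_i$ \emph{heavy} if $w_i\ge5/8$, and \emph{light} otherwise. We have
$w_i\le1$ by Property~\ref{prop:w}. Define
\[
w^u_i=\begin{cases}
\varphi_u\,w_i & \text{for light items},\\
a+G_u(w_i)-\varphi_u\,(1-w_i) & \text{for heavy items}.
\end{cases}
\]

\begin{proof}[Proof of Lemma~\ref{lem:split}]
We begin with (a). For a light item, $\E\,w^u_i=w_i$ by~(\ref{eq:mean}). For a heavy item,
Lemma~\ref{lem:G} and~(\ref{eq:mean}) give $\E\,w^u_i=a+w_i-(1-w_i)$. This is at least $w_i$,
because $1-w_i\le3/8<a$.

For (b), fix $u$ and a pattern $q$, and let $t=w(q)\in[0,1]$. There are four cases.

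\paragraph{Case 1: $q$ contains a heavy item}
Let $w_i$ be its weight. Since $t\le1$, all other items of $q$ are light. Their total weight is
$t-w_i$. By Property~\ref{prop:lids}(i),
\[
w^u(q)=a+G_u(w_i)-\varphi_u(1-t)\le a+G_u(t)\le a+1-u_q=\alpha-u_q .
\]
In the remaining cases all items of $q$ are light, so $w^u(q)=t\varphi_u$.

\paragraph{Case 2: $t\le1/2$}
Here $t\psi(t)\le a$. By~(\ref{eq:one}) and $u_q\le1$,
\[
t\varphi_u\le(1-u_q)\,t\alpha+u_q\,t\psi(t)\le(1-u_q)\alpha+u_qa=\alpha-u_q .
\]

\paragraph{Case 3: $1/2<t\le13/16$}
We have $\ell(q)>1/2$ by Property~\ref{prop:w}, and hence $u_q\le1/2$ by
Property~\ref{prop:lids}(ii). Since $\psi(t)=2a$, inequality~(\ref{eq:one}) says that
$\varphi_u\le\alpha-(1-a)u_q$. Therefore
\[
\alpha-u_q-t\varphi_u\ \ge\ \alpha-u_q-\frac{13}{16}\bigl(\alpha-(1-a)u_q\bigr)
\ =\ \frac{3\alpha-(3+13a)u_q}{16}\ \ge\ \frac{3-7a}{32},
\]
which is positive by~(\ref{eq:a}).

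\paragraph{Case 4: $t>13/16$}
Let $\delta=1-t<3/16$. We first find a part $q^1$ of $q$ with $\delta<w(q^1)<5/8$. If some item
of $q$ weighs more than $\delta$, we take this item alone, and use that it is light. Otherwise
we collect items of $q$ one by one until their weight exceeds $\delta$ for the first time. At
that point it is at most $2\delta<3/8$.

The remaining part $q^2=q-q^1$ has weight more than $13/16-5/8=3/16>\delta$. By
Property~\ref{prop:w}, both parts have level more than $1-\ell(q)$. Their levels add up to
$\ell(q)$, so both have level less than $2\ell(q)-1$.

Let $t'=\max\{w(q^1),w(q^2)\}\le t$. Then $t'\ge t/2>13/32>a$, and so $\psi(t')\le1$. By
Property~\ref{prop:lids}, we have $1-G_u(t')\ge2u_q$ and $1-G_u(t)\ge u_q$. We substitute these
bounds and $\psi(t)=2a$ into~(\ref{eq:two}), and obtain
\[
t\varphi_u\le\varphi_u\le\alpha-2u_q\bigl(\alpha-\psi(t')\bigr)-u_q\bigl(\psi(t')-2a\bigr)
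=\alpha-u_q\bigl(2-\psi(t')\bigr)\le\alpha-u_q .
\]
This proves (b) in all cases.
\end{proof}

The proof of Theorem~\ref{thm:frac} is now complete.

\section{The algorithm \Head}\label{sec:alg}

The additive constant in Lemma~\ref{lem:integral} depends on the number of patterns. We bound
this number using the linear grouping technique of Fernandez de la Vega and
Lueker~\cite{FL81}. What matters for us is that the rounding of one batch is harmless whatever
the other batch is. Let $k\ge4$ be an integer.

\begin{lemma}\label{lem:round}
Given a batch $B$, we can in polynomial time set aside some items in at most $s(B)/k+2$ bins,
and compute a multiset $B'$ with the following properties.
\begin{enumerate}
\item[(i)] The items of $B'$ have at most $k^2$ distinct sizes, all at least $1/k$.
\item[(ii)] The items of $B$ that were not set aside can be packed into the places of the items
of $B'$.
\item[(iii)] For every multiset $K$, we have $\opt(B'\cup K)\le\opt(B\cup K)/(1-2/k)+1$.
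\end{enumerate}
\end{lemma}

\begin{proof}
We greedily glue the items of size less than $1/k$ into blocks with sizes in $[1/k,2/k)$. What is
left over has total size less than $1/k$ and is set aside in one bin. Let $B''$ consist of the
blocks and of the items of size at least $1/k$. It has $m\le k\,s(B)$ elements.

Take an optimal packing of $B\cup K$, remove the items of $B$ that are smaller than $1/k$, and
insert the blocks by First Fit. Either no bin is added, or all bins but one end up with a load of
more than $1-2/k$. Hence (iii) holds for $B''$.

Next, we sort $B''$ by nonincreasing size and cut it into at most $k^2$ consecutive groups of
$h=\lceil m/k^2\rceil$ elements, where the last group may be smaller. The first group is set
aside, using at most $h\le s(B)/k+1$ bins. In every other group, we round all sizes up to the
largest size in that group. The rounded elements form $B'$, and (i) and (ii) hold. Each rounded
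group fits into the places of the preceding group of $B''$. So
$\opt(B'\cup K)\le\opt(B''\cup K)$, which gives (iii).
\end{proof}

The algorithm $\Head_k$ works as follows.
\begin{enumerate}
\item Apply Lemma~\ref{lem:round} to the first batch $I$, and let $I'$ be the result.
\item Solve the linear program $P_{I'}$. For its solution $x$, open $\lceil x_q\rceil$ bins for each
pattern $q$. Pack $I'$, and thereby the rest of $I$, into the reserved places. (Skip this step if
$I'$ is empty.)
\item When the second batch $J$ arrives, apply Lemma~\ref{lem:round} to it, and let $J'$ be the
result.
\item Pack $J'$, and thereby the rest of $J$, into the unreserved space of the bins from Step~2 and
into as few new bins as possible.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:round}(i), the number of patterns of $I'$ is bounded by a computable function of
$k$. The same then holds for the number of fillings, the number of vertices of $X$, and the numbers
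of variables and constraints of $P_{I'}$. In Step~4, a bin is described by the pattern of $I'$ that
is reserved in it and the pattern of $J'$ that it receives, where either may be empty. The number of
such descriptions is also bounded in terms of $k$, so we can try all possible multiplicities. Hence
the algorithm runs in polynomial time for fixed $k$.

Let $N=\opt(I\cup J)$. Steps~1 and~3 set aside at most $N/k+4$ bins. By Lemma~\ref{lem:integral},
Steps~2 and~4 use at most $\alpha\,\opt(I'\cup J')+C$ bins, where $C$ is bounded in terms of $k$.
(This is trivial if $I'$ is empty.) Applying Lemma~\ref{lem:round}(iii) twice gives
$\opt(I'\cup J')\le N/(1-2/k)^2+3$. Altogether,
\begin{equation}\label{eq:final}
\Head_k(I,J)\le\left(\frac{\alpha}{(1-2/k)^2}+\frac1k\right)N+C_k
\end{equation}
for a computable constant $C_k$ that depends only on $k$. For large $k$, this proves the first claim.

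For the second claim, we let $k$ depend on the first batch. We take the largest integer $k$ with
$4\le k\le s(I)$ and $C_k\le\sqrt{s(I)}$, or $k=4$ if there is none. We pack $I$ as $\Head_k$ does, and
then add $J$ in the best possible way. Inequality~(\ref{eq:final}) remains valid for this algorithm.

If $s(I)\ge\sqrt N$, then $k$ tends to infinity with $N$, and $C_k\le\sqrt{s(I)}\le\sqrt N$ once $N$ is
large. The cost is therefore at most $(\alpha+o(1))N$. If $s(I)<\sqrt N$, then
$\opt(I)\le2\sqrt N+1$. By~(\ref{eq:final}) with an empty second batch, we use $O(\sqrt N)$ bins for $I$.
The second batch adds at most $N$ bins. So the ratio is at most $\alpha$, and it equals $\alpha$ by
Theorem~\ref{thm:lb} below.
\end{proof}

\section{Lower bound}\label{sec:lb}

The matching lower bound is due to Gutin, Jensen and Yeo~\cite{GJY05}. We include a short proof for
completeness. It also applies to randomized algorithms, with the cost replaced by the expected cost.
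Hence randomization does not help for two batches.

\begin{theorem}[\cite{GJY05}]\label{thm:lb}
Every algorithm for bin packing with two batches has an asymptotic competitive ratio of at least $\alpha$.
\end{theorem}

\begin{proof}
Suppose that the ratio of an algorithm is less than $\rho$, where $1<\rho<2$. Let $M\ge3$ be odd, and let
$N$ be a sufficiently large multiple of $M!$. The first batch consists of $NM$ items of size $1/M$. Let
$B_j$ be the expected number of bins in which the algorithm puts more than $j$ of them. Then
$B_0\ge B_1\ge\cdots$ and $\sum_{j=0}^{M-1}B_j=NM$.

The empty second batch shows that $B_0\le\rho N$. For $1\le j\le(M-1)/2$, consider a second batch of
$NM/j$ items of size $1-j/M>1/2$. The optimal cost is $NM/j\ge N$. No two of these items share a bin,
and none of them fits into a bin with more than $j$ items of the first batch. Hence
$B_j+NM/j\le\rho NM/j$. Combining these bounds, we get
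\[
1=\frac1M\sum_{j=0}^{M-1}\frac{B_j}{N}
\le\frac\rho M+\frac1M\sum_{j=1}^{M-1}\min\left\{\rho,\ \frac{\rho-1}{\min\{j/M,\,(M-1)/(2M)\}}\right\}.
\]
As $M\to\infty$, the right-hand side tends to $H(\rho)$. Thus $H(\rho)\ge1$, which means that
$\rho\ge\alpha$.
\end{proof}

\end{document}
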